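# A short entropy proof of the Harris criterion for the hierarchical pinning model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Giacomin, Lacoin and Toninelli on the critical point of the disordered hierarchical pinning model. The proof uses no change of measure. Instead, we show that if $W$ is the normalized partition function at the annealed critical point, each renormalization step multiplies $\mathbb E[(2W+1)\log W]$ by at least the Harris factor $2^{2\alpha-1}$. This follows from computing one second derivative. The same computation also leads to the critical point shift in the marginal case, up to a multiplicative constant.

## 1. Results and background

Fix $B>2$. Let $\omega,\omega_1,\omega_2,\dots$ be i.i.d. with mean $0$ and variance $1$, and assume $M(\beta)=\mathbb Ee^{\beta\omega}<\infty$ for all real $\beta$. For $\beta\ge0$ and $h\in\mathbb R$, the model of Derrida, Hakim and Vannimenus [1] is
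$$
R_0^{(i)}=\frac{e^{\beta\omega_i+h}}{M(\beta)},\qquad
R_{n+1}^{(i)}=\frac{R_n^{(2i-1)}R_n^{(2i)}+B-1}{B}.
$$
Its free energy and critical point are
$$
F(\beta,h)=\lim_{n\to\infty}2^{-n}\log R_n^{(1)},\qquad h_c(\beta)=\sup\{h:F(\beta,h)=0\}.
$$
Put
$$
u_c(\beta)=h_c(\beta)-\log(B-1),\qquad
\alpha=\log_2\frac{2(B-1)}B,\qquad
v_0=\frac{M(2\beta)}{M(\beta)^2}-1 .
$$
The marginal value $\alpha=1/2$ corresponds to $B_c=2+\sqrt2$. We write $f\asymp g$ if $f/g$ lies between positive constants depending only on $B$ and the law of $\omega$.

The following is the main theorem of Giacomin, Lacoin and Toninelli [2, Theorem 1.4].

**Theorem 1.** *We have $u_c(0)=0$ and $u_c\ge0$. Moreover:*

1. *If $B<B_c$ and $(B-1)^2v_0\le B^2-2(B-1)^2$, then $u_c(\beta)=0$.*
2. *If $B>B_c$, then $u_c(\beta)>0$ for all $\beta>0$, and $u_c(\beta)\asymp\beta^{2\alpha/(2\alpha-1)}$ for $0<\beta\le1$.*
3. *If $B=B_c$, there are $\beta_0,C>0$ such that $u_c(\beta)\le e^{-C/\beta^2}$ for $0<\beta\le\beta_0$. One may take any $\beta_0$ with $u_c(\beta_0)<1$.*
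4. *If $\omega$ is unbounded above, then $u_c(\beta)\to\infty$ as $\beta\to\infty$, for every $B>2$.*

In [2], part 3 is proved for small $\beta$ but stated with $\beta_0=1$. That choice requires $u_c(1)<1$, which holds for Gaussian disorder but not for every law (see the end of Section 4). Our statement gives the exact range of validity.

The method also gives the following sharper result, which is not needed for Theorem 1.

**Theorem 2.** *If $B=B_c$, then $u_c(\beta)>0$ for all $\beta>0$, and*
$$
u_c(\beta)\asymp\beta^{\log2}\,2^{-1/v_0}\qquad(0<\beta\le1).
$$
*In particular $\beta^2\log u_c(\beta)\to-\log2$ as $\beta\to0$, as predicted in [1].*

### Previous proofs

The central assertion of Theorem 1 is the lower bound in part 2. In [2] it is proved by fractional moments and a tilt of the disorder. The simplest version I know compares the two laws by Hölder's inequality [3, 4, 5]. One still has to choose a tilt adapted to the system size, estimate its cost, and follow the tilted mean away from the unstable fixed point.

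The upper bounds in [2] follow the mean and variance jointly away from the annealed critical point, with a separate argument for each of the three regimes. For renewal pinning models, Lacoin [6] and Berger and Lacoin [7] simplified this step by using the second moment at the annealed critical point.

At $B=B_c$, a correlated change of measure gives $u_c\ge e^{-c/\beta^4}$ for Gaussian disorder [5]. For renewal models, the exponent $4$ was improved to $2+\varepsilon$ in [8], and $\lim\beta^2\log u_c$ was found in [7]. I know of no earlier estimate of the marginal shift up to constants.

### What is new

The new ingredient is Lemma 3, a one-step inequality valid for every mean-one law. It has no smallness assumption, error term or parameter to tune, and it replaces the change of measure. We combine it with two bounds on $u_c$, Lemmas 4 and 5, which hold for every $B$ and $\beta$. All three lemmas concern the partition function at the annealed critical point. Parts 1–3 of Theorem 1 then take a few lines each.

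Several ideas are borrowed. Fractional moment criteria come from [9, 2], and ours is a quantitative form of the one in [4]. Lemma 4 is in the spirit of [6, 7]. An entropy criterion for relevance in renewal models appears in [10], and monotonicity of the critical point in $\beta$ appears in [8]. Everything we use is proved below.

## 2. Preliminaries

Set
$$
a=1-\frac1B,\qquad\lambda=2a=2^\alpha\in(1,2),\qquad q=2a^2=2^{2\alpha-1},\qquad b=\frac1{\lambda-1}>1 .
$$
Let $u=h-\log(B-1)$, $\xi_\beta=e^{\beta\omega}/M(\beta)$ and $W_n(u)=R_n^{(1)}/(B-1)$. With primes denoting independent copies, we have in law
$$
W_0(u)=e^u\xi_\beta,\qquad W_{n+1}(u)=aW_n(u)W_n'(u)+1-a .
$$
Thus $W_n(u)$ is a polynomial in $e^u$ with nonnegative coefficients. It is affine in each of its $2^n$ initial variables, and it is at least $1/B$ for $n\ge1$. We abbreviate
$$
W_n=W_n(0),\qquad v_n=\operatorname{Var}W_n,\qquad p_n(u)=\mathbb EW_n(u)-1 .
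$$
Note that $\mathbb EW_n=1$, and that $v_0$ agrees with its earlier definition.

**The free energy.** For $n\ge1$, the ratio of $aW_{n+1}(u)$ to $aW_n(u)\cdot aW_n'(u)$ lies in $[1,1+2B]$. Hence, for $n>k\ge1$, the quantity $2^{-n}\log(aW_n(u))$ equals an average of $2^{n-k}$ independent copies of $2^{-k}\log(aW_k(u))$, plus an error in $[0,2^{-k}\log(1+2B)]$. By the law of large numbers, $F$ exists almost surely and
$$
F=\sup_{n\ge1}2^{-n}\,\mathbb E\log(aW_n(u))\ \ge0. \tag{1}
$$
It is nondecreasing in $u$. By Jensen's inequality it vanishes at $u=0$, so $u_c\ge0$.

**Monotonicity in $\beta$.** Let $0<\beta<\beta'$. As functions of $\omega\in\mathbb R$, the two exponentials $\xi_\beta$ and $\xi_{\beta'}$ cross at some height $t$, and $\xi_\beta$ always lies between $t$ and $\xi_{\beta'}$. If $g$ is smooth and concave, then $g(x)-g'(t)x$ increases up to $t$ and decreases afterwards. Since both variables have mean one, $\mathbb Eg(\xi_{\beta'})\le\mathbb Eg(\xi_\beta)$. Applying this to $\log W_n(u)$, one variable at a time, shows that $u_c$ is nondecreasing.

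**Mean and variance.** Both satisfy $x_{n+1}=\mu x_n(1+x_n/2)$, with $\mu=\lambda$ for $p_n(u)$ and $\mu=q$ for $v_n$. If $x_0\ne0$, this reads $\mu/x_{n+1}=1/x_n-1/(2+x_n)$. Therefore
$$
\frac1{x_0}=\frac{\mu^n}{x_n}+\sum_{k<n}\frac{\mu^k}{2+x_k}. \tag{2}
$$
Since $p_k>-1$, we get $|1/p_n-1/(\lambda^np_0)|\le b$. Also $|u|/2\le|p_0(u)|\le2|u|$ for $|u|\le1$. Consequently
$$
|p_n(-\lambda^{-n})|\ge\frac1{2+b},\qquad\quad
p_n(t\lambda^{-n})\le4t\quad\text{for }0<t\le\frac1{4b}. \tag{3}
$$

## 3. Three lemmas

For a positive random variable $X$ of mean one, with $X\log X$ and $\log X$ integrable, define
$$
J(X)=\mathbb E[(2X+1)\log X].
$$
Write $J_n=J(W_n)$.

**Lemma 3 (entropy growth).** *For every such $X$,*
$$
J(aXX'+1-a)\ge qJ(X).
$$
*In particular, $J_n\ge q^nJ_0$.*

*Proof.* Independence and $\mathbb EX=1$ give $J(XX')=2J(X)$. Next, $J(X)=\mathbb E\Psi(X-1)$, where
$$
\Psi(y)=(3+2y)\log(1+y)-3y\qquad(y>-1).
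$$
We have $\Psi(0)=\Psi'(0)=0$ and
$$
\Psi''(y)=1-\Big(\frac y{1+y}\Big)^2. \tag{4}
$$
The function $y/(1+y)$ is strictly increasing and vanishes at $0$, so $\Psi''(ay)>\Psi''(y)$ for $y\neq0$. Hence
$$
\rho(y):=\Psi(ay)-a^2\Psi(y)
$$
is strictly convex, with $\rho(0)=\rho'(0)=0$. It is therefore positive for $y\ne0$. Taking $y=XX'-1$ and averaging gives
$$
J(aXX'+1-a)=2a^2J(X)+\mathbb E\rho(XX'-1)\ge qJ(X). \tag{5}
$$
∎

Every functional $\mathbb E[(cX+1)\log X]$ is additive over independent products. The choice $c=2$ removes the cubic term at $X=1$, and this is why (4) has its maximum at $0$.

In the next two lemmas, the constants depend only on $B$.

**Lemma 4 (upper bound).** *For every $n\ge1$,*
$$
u_c\le C\,(1+v_n)\,\lambda^{-n}.
$$

*Proof.* The function $f(u)=\mathbb E\log(aW_n(u))$ is convex, and $f(0)\ge-\log(2B)$. Let $D=W_n-W_n(-\lambda^{-n})$, so that $0\le D/W_n<1$. We use $-\log(1-x)\ge x^2$ on $[0,1)$, then Cauchy–Schwarz, then (3):
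$$
f(0)-f(-\lambda^{-n})\ \ge\ \mathbb E\big[(D/W_n)^2\big]\ \ge\ \frac{(\mathbb ED)^2}{\mathbb EW_n^2}\ \ge\ \frac1{(2+b)^2(1+v_n)} .
$$
By convexity, for $u>0$,
$$
f(u)\ge-\log(2B)+\frac{u\lambda^n}{(2+b)^2(1+v_n)}.
$$
By (1), $F>0$ whenever the right side is positive. ∎

Put $\kappa=bB$, so that $(\lambda-1)\kappa=B$.

**Lemma 5 (lower bound).**

(i) *If $0<\delta\le\kappa^{-2}$ and $\mathbb E[W_n(u)^{1-\delta}]\le1-\kappa\delta$ for some $n\ge0$, then $u_c\ge u$.*

(ii) *If $n\ge1$ and $J_n\ge2\kappa+4$, then*
$$
u_c\ge c\,(1+v_n)^{-1}\lambda^{-n}.
$$

*Proof.* (i) Let $A_n=\mathbb E[W_n(u)^{1-\delta}]$. Since $x^{1-\delta}$ is subadditive and $a,1-a\ge1/B$,
$$
A_{n+1}\le B^\delta\,(aA_n^2+1-a).
$$
If $A_n\le1-\kappa\delta$, the factor in parentheses is at most $\min(1,\,1-\lambda\kappa\delta+\delta)$. Also $B^\delta\le1+(B-1)\delta$. Hence
$$
A_{n+1}\le1-\lambda\kappa\delta+B\delta=1-\kappa\delta .
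$$
By induction and Jensen's inequality, $\mathbb E\log W_m(u)\le0$ for all $m\ge n$. Thus $F=0$.

(ii) Since $\mathbb E\log W_n\le0$, the hypothesis gives $\mathbb E[W_n\log W_n]\ge\kappa+2$. By Taylor's formula in $\delta$, there is $K=K(B)\ge\kappa^2$ such that
$$
x^{1-\delta}\le x-\delta x\log x+K\delta^2x^2\qquad(x\ge1/B,\ 0\le\delta\le1).
$$
Choosing $\delta=1/(K(1+v_n))$ gives $\mathbb E[W_n^{1-\delta}]\le1-(\kappa+1)\delta$.

Now let $u=\delta\lambda^{-n}/(4B)$. The map $x\mapsto x^{1-\delta}$ is $B$-Lipschitz on $[1/B,\infty)$, and $W_n(u)\ge W_n$. So (3) gives
$$
\mathbb E[W_n(u)^{1-\delta}]\le\mathbb E[W_n^{1-\delta}]+Bp_n(u)\le1-\kappa\delta ,
$$
and (i) applies. ∎

## 4. Proof of Theorem 1

**Part 1.** The hypothesis says exactly that $q(1+v_0/2)\le1$. So $v_n$ is nonincreasing, and letting $n\to\infty$ in Lemma 4 gives $u_c=0$. The same argument gives $u_c(0)=0$ for every $B$, since then $v_n=0$.

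**The scale for parts 2 and 3.** Suppose $q\ge1$. As $\beta\to0$,
$$
v_0\sim\beta^2,\qquad J_0=2\beta\frac{M'(\beta)}{M(\beta)}-3\log M(\beta)\sim\frac{\beta^2}2 .
$$
Take $\beta>0$ small, and let $N\ge1$ be the first index with $v_N\ge1$. It is finite because $v_{n+1}\ge v_n(1+v_0/2)$. Since $1+v_{n+1}\le(1+v_n)^2$, we have $v_N\le3$ and $1+v_{N+r}\le4^{2^r}$. Now (2) and Lemma 4 give
$$
\frac13\sum_{k=0}^Nq^k\le\frac1{v_0}\le\sum_{k=0}^Nq^k,\qquad\quad u_c\le4C\lambda^{-N}. \tag{6}
$$
Together with Lemma 5(ii), this shows that
$$
J_{N+r}\ge2\kappa+4\ \text{ for some $r\ge 0$ independent of }\beta\quad\Longrightarrow\quad u_c\asymp\lambda^{-N}. \tag{7}
$$

**Part 2.** Here $q>1$, so $q^N\asymp\beta^{-2}$ by (6). By Lemma 3,
$$
J_{N+r}\ge q^{N+r}J_0\asymp q^r .
$$
Thus (7) applies with a fixed large $r$, and
$$
u_c\asymp\lambda^{-N}=(q^{-N})^{\alpha/(2\alpha-1)}\asymp\beta^{2\alpha/(2\alpha-1)}
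$$
for small $\beta$. The function $u_c$ is nondecreasing, and it is finite by Lemma 4. So the estimate extends to $0<\beta\le1$, and positivity extends to all $\beta>0$.

**Part 3.** Here $q=1$ and $\lambda=\sqrt2$. By (6), $N+1\ge1/v_0$, so $u_c\le e^{-1/(4\beta^2)}$ for small $\beta$. If $u_c(\beta_0)<1$, monotonicity extends the bound to $(0,\beta_0]$ after decreasing the constant $1/4$.

**Part 4.** If $\omega$ is unbounded above, then $\beta^{-1}\log M(\beta)\to\infty$, so $\xi_\beta\to0$ in probability. Fix $\delta=\kappa^{-2}$. Since $\mathbb E\xi_\beta=1$, the variables $\xi_\beta^{1-\delta}$ are uniformly integrable. Hence $\mathbb E[W_0(u)^{1-\delta}]\to0$ for every fixed $u$. Lemma 5(i) gives $u_c(\beta)\ge u$ for all large $\beta$.

This completes the proof of Theorem 1. ∎

*Remark on the range in part 3.* Since $\log W_n(u)$ is convex in the $\omega_i$, Jensen's inequality gives $F(\beta,h)\ge F(0,h-\log M(\beta))$. Thus $u_c(\beta)\le\log M(\beta)$, and $\beta_0=1$ is allowed for Gaussian or $\pm1$ disorder.

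On the other hand, let $\omega=t$ with probability $1/(1+t^2)$, and $\omega=-1/t$ otherwise. As $t\to\infty$, we have $M(1)\to\infty$ and $\xi_1\to0$ in probability. The proof of part 4 then gives $u_c(1)\to\infty$. For large $t$, no $C>0$ satisfies $u_c(1)\le e^{-C}$.

## 5. The marginal case: proof of Theorem 2

Now $a=1/\sqrt2$ and $v_{n+1}=v_n+v_n^2/2$. As in part 2, it suffices to treat small $\beta$. We verify the hypothesis of (7) by keeping the remainder in (5), and then compute $N$.

**Step 1: $J_n$ reaches a fixed positive level before time $N$.** Let $Y_n=W_n-1$, so that
$$
Y_{n+1}=\frac{Y_n+Y_n'+Y_nY_n'}{\sqrt2}.
$$
Since $Y_0/\beta\to\omega$ in $L^4$, there is $L\ge6$ with $\mathbb EY_0^4\le Lv_0^2$ for all small $\beta$. Fix $\varepsilon>0$ such that
$$
L\varepsilon\le\tfrac14,\qquad(L\varepsilon^2)^{1/4}\le\sqrt2-3^{1/4}.
$$
We claim that $\mathbb EY_n^4\le Lv_n^2$ as long as $v_n\le\varepsilon$. Assume both inequalities at step $n$, and put $z=(Lv_n^2)^{1/4}$. Then
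$$
\mathbb E(Y_n+Y_n')^4=2\mathbb EY_n^4+6v_n^2\le3z^4 .
$$
Minkowski's inequality gives $\|Y_{n+1}\|_4\le(3^{1/4}z+z^2)/\sqrt2\le z$. Since $v_{n+1}\ge v_n$, the claim follows.

Let $m$ be the last index with $v_m\le\varepsilon$. For small $\beta$ we have $1\le m<N$ and $v_m\ge\varepsilon/2$. Since $B_c^2<12$, (4) gives $\Psi''(y)\ge1-12y^2$ whenever $1+y\ge1/B_c$. Thus $\Psi(y)\ge y^2/2-y^4$ on that range, and
$$
J_m\ge\frac{v_m}2-Lv_m^2\ge\frac\varepsilon8=:j .
$$

**Step 2: from then on, $J_n$ grows at least linearly.** We have $\Psi(0)=0$, and $\Psi(y)\to-\infty$ as $y\downarrow-1$. So the set $\{\Psi\ge j\}$ is closed and bounded away from $-1$ and $0$. On this set, $\rho/\Psi$ is continuous and positive, and it tends to $a-a^2>0$ at infinity. It therefore has a lower bound $\eta>0$ there. Since $\rho\ge0$ everywhere,
$$
\rho\ge\eta\,(\Psi-j)\quad\text{on }(-1,\infty).
$$
If $J_n\ge j$, then (5) gives
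$$
J_{n+1}\ge J_n+\eta(2J_n-j)\ge J_n+\eta j .
$$
Hence $J_{N+r}\ge r\eta j$, where $\eta$ and $j$ do not depend on $\beta$. By (7), $u_c\asymp2^{-N/2}$.

**Step 3: the value of $N$.** This is a standard computation near a parabolic fixed point. The same variance recursion occurs for polymers on the diamond lattice [11]. Let $T(v)=2/v-\log v$. For $n<N$,
$$
T(v_n)-T(v_{n+1})=\frac1{1+v_n/2}+\log\Big(1+\frac{v_n}2\Big)=1+O(v_n^2).
$$
Moreover $\sum_{n<N}v_n^2=2(v_N-v_0)\le6$ and $T(v_N)=O(1)$. Summing gives
$$
N=\frac2{v_0}-\log v_0+O(1).
$$
Therefore
$$
u_c\asymp2^{-N/2}\asymp v_0^{(\log2)/2}\,2^{-1/v_0}\asymp\beta^{\log2}\,2^{-1/v_0}.
$$
This proves Theorem 2. ∎

For Gaussian disorder $1/v_0=\beta^{-2}+O(1)$, so the result reads $u_c(\beta)\asymp\beta^{\log2}e^{-(\log2)/\beta^2}$.
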